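# Zero-modes of the random hopping model in two and more dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bipartite lattice with random hopping and one excess site carries an exact eigenstate at zero energy. In a wire, the localization length of this state is known to depend on how the wire is terminated. We determine its exponential profile for lattices that are large in all $d\ge2$ directions, at any strength of the disorder. For a uniformly polarized lattice, the boundary enters through a single vector $P$, and for almost every $P$ the decay rate is the gradient of a concave function $f(P)$. We prove that this gradient exists and vanishes at $P=0$, so that unpolarized lattices have critical zero-modes. In a box with odd sides of order $L$, any two nonzero amplitudes differ by a factor $e^{o(L)}$. For random hopping strengths or random flux, strongly polarized lattices with the same bulk have exponentially localized zero-modes.

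## I. Introduction

Eigenstates that a counting argument pins to zero energy occur at domain walls in dimerized chains [1], in itinerant magnets on unbalanced lattices [2], and in disordered systems with a sublattice symmetry [3]. The counting does not say how such a zero-mode is distributed in space. For a chain with random bonds the answer is classical: $\ln|\psi|$ performs an unbiased random walk, and the localization length is infinite [4]. Here we consider the hypercubic lattice in $d\ge2$ dimensions.

Let $A$ and $B$ be the even and odd sites of $\mathbb Z^d$. On a finite set of sites $\Lambda$, the random hopping Hamiltonian is

$$
H=\begin{pmatrix}0&T^\dagger\\ T&0\end{pmatrix},\tag{1.1}
$$

where $T_{ba}=t_e$ if $e=ab$ is a nearest-neighbor bond and $T_{ba}=0$ otherwise. The $t_e$ are independent and identically distributed. We assume that, for some $\alpha>0$ and all $z\in\mathbb C$ and $r>0$,

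$$
|t|\le1,\qquad \mathrm{Prob}(|t-z|\le r)\le Cr^\alpha .\tag{1.2}
$$

This covers bounded real hopping with a bounded density, however narrow or broad, and the random flux model. If the sublattices have $N_A=N_B+1$ sites, Cramer's rule gives the zero-mode

$$
\psi(a)=\pm\det T_a,\qquad a\in A,\tag{1.3}
$$

where $T_a$ is $T$ without column $a$.

Brouwer *et al.* [5] showed that in a weakly disordered wire the termination sets the decay of this state. If $N_{BL}$ of the $N$ rows begin on a $B$ site and $N_{BR}$ end on one, the inverse localization length is proportional to $(N_{BR}-N_{BL})/N$. They call a zero-mode *critical* if its amplitudes agree to exponential accuracy, and they left open when this happens outside the wire geometry.

For a square with odd sides, criticality is supported by numerical work [6,7]. Field theory and strong-disorder arguments predict a critical band center in two dimensions [8,9], although sublattice symmetry alone does not exclude localization [9,10]. Later work ties the bulk behavior to weak topological indices [11] and to symmetries that hold on average [12], and there are rigorous results for strips [13]. Bulk properties do not settle the question, however: the same wire of odd width has a critical or a localized zero-mode, depending on its ends [5].

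To state our answer, consider lattices $\Lambda_L$ of diameter $O(L)$ with the following properties.

**(a)** There is a bounded, connected, open set $\Omega\subset\mathbb R^d$ such that $|\Lambda_L|/L^d\to|\Omega|$. For each compact $\Omega'\subset\Omega$ and large $L$, $\Lambda_L$ contains all sites of $L\Omega'$.

**(b)** After removal of any one $A$ site, $\Lambda_L$ can be covered by dimers. The zero-mode is then almost surely unique and nonzero on every $A$ site.

**(c)** There are nonrandom bond weights $p_e\ge0$ that sum to $1$ at each $B$ site and to at most $1$ at each $A$ site. For each of the $2d$ unit lattice vectors $v$, $p_{a,a+v}\to p_v>0$ uniformly on every $L\Omega'$.

We say that such lattices have *polarization*

$$
P=\sum_v p_v\,v=\lim_{L\to\infty}\frac1{N_B}\Big(\sum_b b-\sum_a a\Big).\tag{1.4}
$$

Thus $P$ is the dipole moment per unit cell when the sublattices carry opposite charges, and it is fixed by the boundary. It generalizes the ratio $(N_{BR}-N_{BL})/N$. Every $P$ with $\|P\|_1<1$ occurs, and a box with odd sides has $P=0$.

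We prove that there is a concave function $f(P)$, depending only on $d$ and the distribution of $t$, with three properties. Limits of random quantities are in probability.

**1.** *If $f$ is differentiable at $P$, as it is for almost every $P$, then for any lattices of polarization $P$,*

$$
\ln\left|\frac{\psi(a)}{\psi(a')}\right|=\nabla f(P)\cdot(a-a')+o(L)\tag{1.5}
$$

*uniformly for $a,a'\in L\Omega'$.*

**2.** *The function $f$ is differentiable at $P=0$, and $\nabla f(0)=0$. Hence unpolarized lattices of any shape have critical zero-modes. For a box with odd sides proportional to $L$, this holds up to the boundary:*

$$
\frac{\max_a|\psi(a)|}{\min_a|\psi(a)|}=e^{o(L)}.\tag{1.6}
$$

**3.** *If $|t|$ is not constant, or if $t$ is uniform on the unit circle, then $f(P)<f(0)$ for $P$ near a unit lattice vector. There the localization length $1/|\nabla f(P)|$ in Eq. (1.5) is finite.*

Property 2 does not follow from symmetry alone. Symmetry would allow a cusp of $f$, with the zero-mode localized at one of several equivalent places.

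Our tool is the imaginary gauge transformation [14]. The function $-f$ is a counterpart of the surface tension of dimer models [15]. Minimization over uniform imaginary gauge fields appears in non-Hermitian band theory [16]. A relation like Eq. (1.5) was found by Kenyon and Wolfram for the "critical gauge" of the multinomial dimer model [17], where the weights are positive and nonrandom. The key step here is that the zero-mode itself defines a gauge in which $T$ has few small singular values.

We develop the formalism in Sec. II A and prove properties 1 and 2 in Secs. II B and II C. Section III contains examples and the proof of property 3, and Sec. IV concludes.

## II. Geometry extended in all directions

Brackets denote disorder averages, and $\hat\mu$ is the unit vector along axis $\mu$. The positive constants $c$ and $C$ may change from line to line. They never depend on a length scale or on the parameter $\eta$ below.

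### A. Imaginary gauge formalism

#### 1. Finite lattices

For a real function $\varphi$ on the sites and a bond $e=ab$, write $\nabla_e\varphi=\varphi(b)-\varphi(a)$. Let $H^\varphi$ be the Hamiltonian (1.1) with $T$ replaced by $T^\varphi=e^{-\varphi}Te^{\varphi}$. Its amplitudes are $t_ee^{-\nabla_e\varphi}$. We call $\varphi$ a *gauge* if $\nabla_e\varphi\ge0$ on all bonds, in which case $\|H^\varphi\|\le2d$.

For $0<\eta\le1$ define

$$
\Phi_\eta(\varphi)=\tfrac12\ln\det(\eta+iH^\varphi)=\tfrac14\,\mathrm{tr}\ln\left[\eta^2+(H^\varphi)^2\right].\tag{2.1}
$$

Expansion in principal minors gives

$$
e^{2\Phi_\eta}=\sum_{X,Y}\eta^{|\Lambda|-2|X|}\,|\det T^\varphi_{YX}|^2,\tag{2.2}
$$

where $X\subset A$ and $Y\subset B$ have equal size.

Let $\tau=1$ on $A$ and $\tau=-1$ on $B$, so that $H^\varphi=e^{\tau\varphi}He^{\tau\varphi}$. Up to a term linear in $\varphi$, $\Phi_\eta$ equals $\frac12\ln\det(\eta e^{-2\tau\varphi}+iH)$. In terms of $W=\eta(\eta+iH^\varphi)^{-1}$, its Hessian is therefore $2\delta_{xy}W_{xx}-2\tau_x\tau_yW_{xy}W_{yx}$. Since $\tau W\tau=W^\dagger$ and $W+W^\dagger=2WW^\dagger$, the second variation along two functions $u,u'$ is

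$$
\sum_{x,y}|W_{xy}|^2\,[u(x)-u(y)]\,[u'(x)-u'(y)].\tag{2.3}
$$

In particular, $\Phi_\eta$ is convex.

Equation (2.3) also has the contraction property of a Dirichlet form [18]. Given gauges $\varphi_\pm$ and a function $\chi$ with Lipschitz constant $1$, put

$$
\tilde\varphi_\pm=\tfrac12\left[\varphi_++\varphi_-\pm\chi(\varphi_+-\varphi_-)\right].\tag{2.4}
$$

These are gauges, because $\nabla_e\tilde\varphi_\pm\ge\min(\nabla_e\varphi_+,\nabla_e\varphi_-)$. The two differences $\tilde\varphi_\pm-\varphi_-$ are nondecreasing functions of $\varphi_+-\varphi_-$ and add up to it. Expression (2.3) is nonnegative for this pair. Integrating it over the parallelogram that they span, we find

$$
\Phi_\eta(\tilde\varphi_+)+\Phi_\eta(\tilde\varphi_-)\le\Phi_\eta(\varphi_+)+\Phi_\eta(\varphi_-).\tag{2.5}
$$

#### 2. The unbounded lattice

We pass to infinite volume as in stochastic homogenization [19]. A *stationary gauge* is a random gauge on $\mathbb Z^d$ such that $\langle\nabla_e\varphi\rangle<\infty$ and the joint law of $t$ and $\nabla\varphi$ is invariant under translations by vectors of $A$. Since $\langle\varphi(a)-\varphi(0)\rangle$ is additive in $a\in A$,

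$$
\langle\varphi(a+v)-\varphi(a)\rangle=m+\kappa\cdot v\tag{2.6}
$$

for a number $m\ge0$ and a vector $\kappa$, the *slope*. With $\rho$ the normalized density of states of $|H^\varphi|$, define

$$
\mathcal E_\eta(\varphi)=m+\tfrac12\int\ln(\eta^2+s^2)\,d\rho(s).\tag{2.7}
$$

The logarithm can be approximated uniformly by polynomials in $s^2$. Hence the second term is the limit of $\langle\Phi_\eta\rangle/N_B$ for any finite lattices and gauges whose law, seen from a uniformly chosen $A$ site, converges locally to that of $\varphi$. Convexity and Eq. (2.5) carry over to $\mathcal E_\eta$.

The function announced in the Introduction is

$$
f(P)=\inf_{\varphi,\eta}\left[\mathcal E_\eta(\varphi)+P\cdot\kappa(\varphi)\right],\tag{2.8}
$$

with $\varphi$ running over stationary gauges. It is concave and has the symmetry of the cube. We call $\varphi$ *optimal for $P$* if

$$
\mathcal E_\eta(\varphi)+P\cdot\kappa(\varphi)\le f(P)+C\eta^\gamma\quad\text{for all }\eta,\tag{2.9}
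$$

where $\gamma=\alpha/(2d+d\alpha+1)$. By Eq. (2.8), the slope of an optimal gauge is a supergradient of $f$ at $P$.

The same holds for individual realizations. By the ergodic theorem, the limit

$$
\mathbf k_\mu=\lim_{n\to\infty}\frac{\varphi(2n\hat\mu)-\varphi(0)}{2n}\tag{2.10}
$$

exists in the mean. It is translation invariant, since a shift changes the numerator by a quantity of bounded mean modulus. Now condition on a translation-invariant event of positive probability. The law of $t$, being ergodic, is unchanged. The left side of Eq. (2.9) is affine in the joint law, and it is at least $f(P)$ on the complementary event. The conditioned gauge is therefore optimal too, with a larger $C$. It follows that $\mathbf k$ is almost surely a supergradient of $f$ at $P$.

Optimal gauges have few states near zero energy. Equations (2.8) and (2.9) give $\mathcal E_{2\eta}-\mathcal E_\eta\le C\eta^\gamma$, whence $\rho([0,\eta])\le C\eta^\gamma$. For a finite set $Q$, let $s_1\le s_2\le\cdots$ be the singular values of the matrix formed by the columns $Q$ of $H^\varphi$, and put $Z(Q)=\sum_js_j^{-\gamma/2}$. Jensen's inequality gives $Z(Q)\le\mathrm{tr}\,1_Q|H^\varphi|^{-\gamma/2}$, so

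$$
\langle Z(Q)\rangle\le C|Q|.\tag{2.11}
$$

#### 3. Pointwise bounds

A bound on $Z$ excludes narrow peaks and dips of a gauge. Let $Q_r$ be the set of lattice sites within distance $r$ of a fixed site, in the maximum norm. Suppose that the lattice contains the full cube $Q_{3\ell}$, or is an odd box with sides at least a large constant times $\ell$. Let $\theta(x)=\varphi(x)-\kappa\cdot x-\text{const}$, with $|\kappa|\le K$.

*For any $K,\epsilon>0$ there is $\delta>0$ such that, for large $\ell$, the conditions*

$$
Z(Q_{2\ell})\le K\ell^d,\qquad\sum_{x\in Q_{2\ell}}|\theta(x)|\le\delta\ell^{d+1}\tag{2.12}
$$

*imply $|\theta|\le2\epsilon\ell$ on $Q_\ell$.*

The proof uses two facts about a nonempty set $S\subset Q_{2\ell}$ on one sublattice and its set of neighbors $\mathcal N(S)$. The first is

$$
|\mathcal N(S)|\ge|S|+c|S|^{1-1/d}.\tag{2.13}
$$

By the isoperimetric inequality, at least $c|S|^{1-1/d}$ bonds leave $S\cup\mathcal N(S)$. Give the bonds the weights $1/(2d)$, or in a box the positive weights (3.1) below. The leaving bonds then have total weight at most $|\mathcal N(S)|-|S|+1$. Moreover $|\mathcal N(S)|>|S|$, because $\mathcal N(S)$ contains two different translates of $S$. This gives Eq. (2.13).

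The second fact is that there is a one-to-one map $\pi$, taking each site of $S$ to a neighbor, with

$$
\sum_{x\in S}\nabla_{x\pi(x)}\varphi\le C|S|\ln\frac{C\ell^d}{|S|}\le C\ell^{1/2}|S|^{1-1/(2d)}.\tag{2.14}
$$

Indeed, by interlacing, the Gram determinant of the columns $S$ of $H^\varphi$ is at least $\prod_{j\le|S|}s_j^2$, and Eq. (2.12) gives $s_j\ge(j/K\ell^d)^{2/\gamma}$. By the Cauchy–Binet formula, the same determinant is at most $(2d)^{2|S|}\max_\pi\exp(-2\sum_x\nabla_{x\pi(x)}\varphi)$.

We now run De Giorgi's iteration [20]. Let $S_r(u)$ be the set of $A$ sites in $Q_r$ where $\theta>u$. Let $V_r(u)$ be its size, and $I_r(u)$ the sum of $\theta-u$ over it. For $b\in\mathcal N(S_r(u))$, let $\theta^*(b)$ be the largest value of $\theta$ among the neighbors of $b$ in $S_r(u)$. By Eq. (2.13),

$$
\sum_b[\theta^*(b)-u]=\int_u^\infty|\mathcal N(S_r(w))|\,dw\ge I_r(u)\left[1+cV_r(u)^{-1/d}\right].
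$$

On the other hand, $\theta^*(b)\le\theta(\pi(b))+\nabla_{b\pi(b)}\varphi+2K$, because $\varphi$ is a gauge. Applying Eq. (2.14) to $\mathcal N(S_r(u))$, we obtain

$$
I_r\le CV_r^{1/d}(I_{r+2}-I_r)+C\ell^{1/2}V_r^{1+1/(2d)}.\tag{2.15}
$$

Put $u_n=(1-2^{-n})\epsilon\ell$, $r_n=(\frac54+2^{-n-1})\ell$, and $y_n=\ell^{-d-1}I_{r_n}(u_n)$. At level $u_{n+1}$ we have $V_r\le2^{n+1}\ell^dy_n/\epsilon$ for $r\le r_n$. As long as $2^n\le\ell^{1/2}$, some $r\in[r_{n+1},r_n-2]$ also has $I_{r+2}-I_r\le C2^n\ell^dy_n$. Hence

$$
y_{n+1}\le C4^ny_n^{1+1/(2d)}.
$$

For small $\delta$, induction gives $y_n\le\delta\,4^{-2dn}$. When $2^n$ is of order $\ell^{1/2}$, this yields $V_{r_n}(u_{n+1})\le C\ell^{1/2-d}<1$. Thus $\theta\le\epsilon\ell$ on the $A$ sites of $Q_{5\ell/4}$. Equation (2.14) for a single site extends the bound to the $B$ sites of $Q_\ell$, up to $C\ell^{1/2}$. The lower bound follows on exchanging $A$ with $B$ and $\varphi$ with $-\varphi$.

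### B. Bounded lattices: arbitrary polarization

#### 1. Wavefunctions

The zero-mode of $\Lambda_L$ defines the gauge

$$
\varphi(a)=\ln|\psi(a)|,\qquad\varphi(b)=\max_{a\sim b}\ln|\psi(a)|.\tag{2.16}
$$

We first show that $T^\varphi$ has few small singular values. Fix $a_0$ and let $G=T_{a_0}^{-1}$. Differentiating $T[\psi/\psi(a_0)]=0$ with respect to the amplitude on a bond $e=a'b$ gives

$$
G_{ab}\frac{\psi(a')}{\psi(a)}=\frac{\partial\ln\psi(a_0)}{\partial t_e}-\frac{\partial\ln\psi(a)}{\partial t_e}.\tag{2.17}
$$

The determinants (1.3) are affine in $t_e$. Each term on the right is therefore zero or of the form $1/(t_e-z)$, with $z$ independent of $t_e$. As in the fractional moment method [21], Eq. (1.2) then bounds the entries of $G^\varphi=(T^\varphi_{a_0})^{-1}$:

$$
\mathrm{Prob}\left(|G^\varphi_{ab}|\ge\lambda\right)\le C\lambda^{-\alpha}.
$$

Delete the columns whose sites have some coordinate equal to $j$ or $j+1$ modulo $r$. For a suitable $j$, these are a fraction at most $2d/r$ of all columns. The remaining columns form blocks $X$ with disjoint neighborhoods $Y$, and both sets have at most $r^d$ sites.

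On each block, $G^\varphi_{XY}$ is a left inverse of $T^\varphi_{YX}$. The block thus has a singular value at most $\eta$ with probability at most $Cr^{2d}(r^d\eta)^\alpha$. Delete those blocks as well, and take $r\simeq\eta^{-\gamma}$. By the min-max principle, the singular values of $T^\varphi_{a_0}$ obey

$$
\langle\#\{j:s_j\le\eta\}\rangle\le CN_B\,\eta^\gamma.\tag{2.18}
$$

Here $C$ depends only on $d$ and the constants in Eq. (1.2). Integration gives $\langle\sum_j\ln(1+\eta^2/s_j^2)\rangle\le CN_B\eta^\gamma$. Interlacing gives $\langle Z(Q)\rangle\le CL^d$ for any $Q$ that omits an $A$ site.

Next we compare this gauge with all others. Let the weights $p_e$ sum to $1-\nu_a$ at $a$, so that $\sum_a\nu_a=1$. For *every* $\varphi$,

$$
F\equiv\sum_a\nu_a\ln|\det T_a|=\sum_a\nu_a\ln|\det T_a^\varphi|+\sum_ep_e\nabla_e\varphi.\tag{2.19}
$$

By Eq. (2.2), the first term on the right is at most $\Phi_\eta(\varphi)-\frac12\ln\eta$. Inserting an arbitrary stationary gauge and using (a) and (c), we get $\limsup\langle F\rangle/N_B\le f(P)$.

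For the gauge (2.16), Eq. (2.18) shows that the same term has mean at least $\langle\Phi_\eta\rangle-CN_B\eta^\gamma-O(1)$. The $O(1)$, at fixed $\eta$, accounts for the missing column. Consequently,

$$
\limsup_{L\to\infty}\frac1{N_B}\Big\langle\Phi_\eta(\varphi)+\sum_ep_e\nabla_e\varphi\Big\rangle\le f(P)+C\eta^\gamma.\tag{2.20}
$$

Since $\Phi_1\ge0$, this shows that $f(P)$ is finite and bounds the mean gradient in the interior.

The laws of $(t,\nabla\varphi)$, seen from a uniformly chosen $A$ site, are therefore tight. Any subsequential limit $\varphi^*$ is a stationary gauge. By Fatou's lemma, along a further subsequence the gradient term in Eq. (2.20) tends to $m(\varphi^*)+P\cdot\kappa(\varphi^*)+\Delta$, with $\Delta\ge0$. Hence

$$
f(P)+\Delta\le\mathcal E_\eta(\varphi^*)+P\cdot\kappa(\varphi^*)+\Delta\le f(P)+C\eta^\gamma.\tag{2.21}
$$

Thus $\varphi^*$ is optimal, $\Delta=0$, and $\langle F\rangle/N_B\to f(P)$. Equality in Fatou's lemma means that the $p_e\nabla_e\varphi$ are uniformly integrable.

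If $f$ is differentiable at $P$, the limit (2.10) for $\varphi^*$ is $\nabla f(P)$. Put $\theta=\varphi-\nabla f(P)\cdot x$, and let $Q\subset L\Omega'$ be a cube with side of order $L$. By uniform integrability, the average over $Q$ of $\langle|\theta(a+2n\hat\mu)-\theta(a)|\rangle$ is $o(n)$ when $L\to\infty$ is taken first.

Any two sites of $Q$ are joined, one coordinate at a time, by $O(L/n)$ such steps and $O(n)$ bonds. Averaging over both end points, we find that the mean of $|\theta(x)-\theta(y)|$ is $o(L)$.

Conditions (2.12) now hold with probability arbitrarily close to one, for $\ell$ a small multiple of $L$. A bounded number of overlapping cubes covers and connects $L\Omega'$. This proves Eq. (1.5). In an odd box all $p_e$ are bounded below (Sec. III), so the argument applies up to the boundary.

#### 2. Transmission probability

Attach clean single-channel leads with unit hopping to two $A$ sites $a$ and $a'$. At zero energy, the wavefunction on these two sites is $c_{\rm out}+c_{\rm in}$, and on the adjoining lead sites it is $i(c_{\rm out}-c_{\rm in})$. Here $c_{\rm in}$ and $c_{\rm out}$ are the two-component vectors of incoming and outgoing amplitudes.

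The Schrödinger equation on $B$ requires the first combination to be parallel to $(\psi(a),\psi(a'))$. The equation on $A$ is solvable precisely when the second is orthogonal to it. The scattering matrix is thus $2\Pi-1$, with $\Pi$ the projector on that vector, and the dimensionless conductance is

$$
g=\cosh^{-2}\ln|\psi(a)/\psi(a')|.\tag{2.22}
$$

Wherever Eq. (1.5) holds, $\ln g=-2|\nabla f(P)\cdot(a-a')|+o(L)$.

### C. Bounded lattices: zero polarization

We now show that every gauge that is optimal for $P=0$ has zero slope. A nonzero slope would force solutions of $T\psi=0$ to decay toward the interior of large cubes, and this conflicts with the existence of wires with an odd number of channels.

#### 1. Consequence of a nonzero slope

Suppose that an optimal gauge has $\kappa\ne0$. By convexity, its conditional average given $t$ is optimal too, with the same slope. Averaging over reflections and applying the symmetries of the cube, we obtain optimal gauges $\varphi_{\mu\pm}$ with slopes $\pm k\hat\mu$, where $k=\|\kappa\|_\infty$.

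These gauges are functions of $t$, hence ergodic. Normalize them to vanish at the origin. Equations (2.10) and (2.11) and Sec. II A 3 then give $\varphi_{\mu\pm}(x)=\pm kx_\mu+o(\ell)$, uniformly on the cube $Q_{\ell+1}$ about the origin.

Let $\chi(s)$ be the distance from $s$ to $8k\ell\,\mathbb Z$. Let the $U_\mu$ be uniform on $[-4k\ell,4k\ell]$, independent of each other and of $t$. Define

$$
\hat\varphi=\frac1{2d}\sum_{\mu=1}^d\left[\varphi_{\mu+}+\varphi_{\mu-}+\chi(\varphi_{\mu+}-\varphi_{\mu-}+U_\mu)\right].\tag{2.23}
$$

This is an average of $d$ gauges of the form $\tilde\varphi_+$ in Eq. (2.4). They and their partners $\tilde\varphi_-$ are stationary, because a translation only shifts $U_\mu$ modulo the period of $\chi$. Since $\mathcal E_\eta(\tilde\varphi_-)\ge f(0)$, Eq. (2.5) and convexity show that $\hat\varphi$ is optimal, with a constant *independent of $\ell$*.

By Eq. (2.11), $Z(Q_\ell)\le\ell^{d+1}$ with probability tending to one. In that case, every $u$ supported on the $A$ sites of $Q_\ell$ satisfies

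$$
\|e^{-\hat\varphi}u\|\le\ell^C\,\|e^{-\hat\varphi}Tu\|.\tag{2.24}
$$

Take $\epsilon=k/(10d)$. The event that all $|U_\mu|\le\epsilon\ell$ has fixed positive probability. Conditioned on it, with probability tending to one, Eq. (2.24) holds and

$$
\left|\hat\varphi(x)-\frac kd\|x\|_1\right|\le\epsilon\ell\quad\text{on }Q_{\ell+1}.
$$

Let $u$ be any function on the $A$ sites of $Q_\ell$ with $Tu=0$ in $Q_{\ell-1}$. Then $Tu$ is supported where $\|x\|_1\ge\ell$, whereas $\|x\|_1\le\ell/2$ on the core $Q_{\ell/(2d)}$. For large $\ell$, Eq. (2.24) yields

$$
\max_{Q_{\ell/(2d)}}|u|\le e^{-k\ell/(4d)}\max_{Q_\ell}|u|.\tag{2.25}
$$

Call a cube *insulating* if Eq. (2.25) holds for all such $u$. This property depends only on the hopping amplitudes in the cube, and not on the $U_\mu$. We conclude that cubes are insulating with probability tending to one.

#### 2. A wire with an odd number of channels

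We contradict this conclusion with a finite-size form of the even-odd effect [22]. Let $N=4\ell+1$, and identify sites that differ by $\hat1+N\hat\mu$ for $\mu=2,\dots,d$. These vectors are even, so the resulting helical wire is bipartite. Give it independent hopping amplitudes. The coordinate along the wire is

$$
h(x)=x_1-(x_2+\dots+x_d)/N.
$$

The equation $Tu=0$ at $b$ determines $u(b+\hat1)$ from values at smaller $h$, or $u(b-\hat1)$ from values at larger $h$. The values on the $A$ sites with $0\le h<2$ can thus be chosen freely, and they fix the solution. The solution space $\mathcal V$ therefore has the odd dimension $N^{d-1}$.

Let $q_j(u)$ be the sum of $|u|^2$ over the slab $|h-2j\ell|\le\ell$. This is a positive definite form on $\mathcal V$. Slabs $1$, $2$ and $3$ can be covered by the cores of a bounded number of cubes centered on $A$ sites. With probability tending to one, all these cubes are insulating. A cube whose core meets slab $j$ lies within slabs $j-1$, $j$ and $j+1$, so Eq. (2.25) gives

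$$
q_j\le C\ell^de^{-c\ell}(q_{j-1}+q_j+q_{j+1}),\qquad j=1,2,3.
$$

For large $\ell$ this implies $2q_j<q_{j-1}+q_{j+1}$. Adding the three inequalities, we find

$$
q_4-q_3>q_1-q_0\quad\text{on }\mathcal V\setminus\{0\}.\tag{2.26}
$$

Since $\dim\mathcal V$ is odd, one of the forms $\pm(q_1-q_0)$ is nonnegative on a subspace of more than half the dimension. The inversion $x\to2\ell\hat1-x$ preserves the ensemble and exchanges the two signs. Hence $q_1-q_0$ has this property with probability at least $1/2$. The same is true of $q_3-q_4$.

These two events are independent, because solutions are propagated locally and the events involve disjoint sets of bonds. With probability at least $1/4$ both occur. The two subspaces then share a nonzero vector, which violates Eq. (2.26). This contradiction proves that $\kappa=0$.

#### 3. Criticality

Let $P_n\to0$ be points where $f$ is differentiable. Section II B, applied to the lattices of Sec. III, provides optimal gauges with slopes $\nabla f(P_n)$ and a common constant in Eq. (2.9). For each of them, $m+P_n\cdot\kappa$ is the sum of the mean gradients (2.6) with the positive weights $1/(2d)+P_n\cdot v/2$. The mean gradients are therefore bounded.

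Since $f$ is continuous, the argument of Eq. (2.21) applies again. Any subsequential limit is optimal for $P=0$, and the slopes converge to its slope. Hence $\nabla f(P_n)\to0$.

The supergradients of a concave function at an interior point form the convex hull of such limits. Thus $f$ is differentiable at the origin, with zero gradient. Together with Sec. II B, this proves property 2. By Eq. (2.22), the conductance between any two $A$ sites of an odd box is $e^{-o(L)}$.

## III. Examples

*The odd box.* Take a box with odd sides and corners on $A$. If a bond has $j$ transverse coordinates at an extreme value, give it the weight

$$
w_j=\frac12\int_0^1s^{d-j-1}\left(\frac{1+s}2\right)^jds>0,\qquad0\le j<d.\tag{3.1}
$$

At a site with $j<d$ extreme coordinates, the weights sum to $2(d-j)w_j+jw_{j-1}=1$. At a corner they sum to $dw_{d-1}=1-2^{-d}$. Since $w_0=1/(2d)$, condition (c) holds with $P=0$. Counting weights shows that $|\mathcal N(Y)|>|Y|$ for every nonempty $Y\subset B$, and (b) follows from Hall's marriage theorem.

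*Lattices of any polarization.* Let $P\ne0$ be rational, with $\|P\|_1<1$. Divide $\mathbb Z^d$ into translates of a periodic staircase path, made of double steps and directed along $P$. Each path has two dimer coverings, with mean dimer vectors $\pm P/\|P\|_1$. A periodic mixture of these is a covering $M$ with mean dimer vector $P$.

Choose $p_v>0$ with sum $1$ and mean vector $P$. Viewed as a flow from $A$ to $B$, the difference $p-M$ is periodic and divergence free, and has zero mean. It is therefore a periodic sum of plaquette circulations.

Multiply each circulation by $\zeta=e^{-\delta D}$, where $D$ is its distance from a cube of side $L$, and add the result to $M$. The new weights are

$$
p'_e=(1-\zeta)M_e+\zeta p_e+O(\delta\zeta).
$$

They sum to $1$ at every site and are positive for small $\delta$. By Birkhoff's theorem, on a large torus they are the bond probabilities of a random dimer covering.

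Let $\Lambda^0$ be the union of the dimers of $M$ within distance $\sqrt L$ of the cube. With probability $1-O(L^de^{-\delta\sqrt L})$, the random covering agrees with $M$ on all bonds not inside $\Lambda^0$. Conditioning on this event gives weights on $\Lambda^0$ that sum to $1$ at each site and approach $p_v$ inside the cube.

Keep the part of $\Lambda^0$ that is connected to the cube by positive weights, and remove one $B$ site at its boundary. Counting weights again gives $|\mathcal N(Y)|>|Y|$, so (a)–(c) hold. Irrational $P$ are reached by a diagonal sequence.

*Strong polarization.* The nonrandom gauge with $\nabla_{a,a+v}\varphi=\beta(1-v\cdot\hat1)$ has $m=\beta$ and $\kappa=-\beta\hat1$. Insert it in Eq. (2.8), and let $P\to\hat1$, $\beta\to\infty$ and $\eta\to0$, in that order. Only isolated dimers survive, so

$$
\limsup_{P\to\hat1}f(P)\le\langle\ln|t|\rangle.\tag{3.2}
$$

Concavity gives $-P\cdot\nabla f(P)\ge f(0)-f(P)$. Property 3 thus follows once we show that $f(0)>\langle\ln|t|\rangle$.

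Suppose first that $|t|$ is not constant, and let $\varphi$ be optimal for $P=0$. A set $M$ of disjoint dimers pointing from $A$ to $B$ along $\hat1$ or $\hat2$ is the only covering of its sites. Indeed, any covering has the same total displacement, so it uses only such bonds, and these bonds form no loops. By Eq. (2.2),

$$
\Phi_\eta\ge\sum_{e\in M}(\ln|t_e|-\nabla_e\varphi)+\tfrac12(|\Lambda|-2|M|)\ln\eta.\tag{3.3}
$$

The same holds for dimers along $-\hat1$ or $-\hat2$.

We build one set of each kind, $M^+$ and $M^-$. Divide $A$ into segments $a_0,\dots,a_n$ with $a_{i+1}=a_i+\hat1-\hat2$, and put $b_i^+=a_i+\hat1$ and $b_i^-=a_i-\hat2$. On each segment there are two options:

- Place $a_ib_i^+$ in $M^+$ and $a_{i+1}b_i^-$ in $M^-$, for all $i<n$.
- Place $a_{i+1}b_i^+$ in $M^+$ and $a_ib_i^-$ in $M^-$, for all $i<n$.

The sum of $\nabla_e\varphi$ is the same for both options, with mean $2nm$. The two sums of $\ln|t_e|$ are independent. By the central limit theorem, the larger one has mean at least $2n\langle\ln|t|\rangle+c\sqrt n$.

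Choose that option on each segment. Each of $M^\pm$ leaves two sites per segment uncovered. Adding Eq. (3.3) for $M^+$ and $M^-$, and using $m\ge0\ge\langle\ln|t|\rangle$, we get

$$
f(0)+C\eta^\gamma\ge\mathcal E_\eta(\varphi)\ge\langle\ln|t|\rangle+\frac{c\sqrt n+2\ln\eta}{2(n+1)}.\tag{3.4}
$$

The choice $\eta=n^{-1/\gamma}$, with $n$ large, proves the strict inequality.

Finally, let $t$ be uniform on the unit circle. By Jensen's formula, deleting a bond cannot increase $\langle\ln|\det T_a|\rangle$. A cube of side $6n+1$ with one corner removed can be cut into $2\times3$ rectangles and a surface layer of dimers. The determinant of each rectangle has three terms with independent relative phases. Since $\langle F\rangle/N_B\to f(0)$,

$$
f(0)\ge\tfrac13\langle\ln|1+t+t'|\rangle=\tfrac13\langle\ln\max(1,|1+t|)\rangle>0=\langle\ln|t|\rangle,
$$

where $t'$ is an independent copy of $t$. This completes the proof of property 3.

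## IV. Conclusions

The sensitivity of zero-modes to the boundary, found for weakly disordered wires in Ref. [5], persists in every dimension and at every disorder strength. For almost every polarization $P$, the zero-mode has the exponential profile (1.5), with rate $\nabla f(P)$, regardless of the shape of the lattice. The wire formula of Ref. [5] has the same form, with a parabolic $f$. Vanishing polarization is sufficient for criticality. In particular, the zero-mode of the odd square or cube and the associated point-contact conductance have no exponential decay.

Several questions remain open. We have not shown that $f(P)<f(0)$ for *small* nonzero $P$, which would make vanishing polarization necessary for criticality as well as sufficient. We have not excluded a null set of nonzero polarizations where $f$ has a cusp. The proof of property 2 uses the same distribution for all bond directions. Finally, the $o(L)$ in Eq. (1.6) comes without a rate, so the power laws suggested by numerical work [6] lie beyond the present method.
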